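# Short proofs for triple torsion linking and non-embedding in homology 4-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu identified the Freedman–Krushkal triple torsion linking form, in odd prime exponent, with a triple cup product. He deduced that for every odd prime $p$ some rational homology 3-sphere with first homology $(\mathbb Z/p)^6$ and hyperbolic linking form embeds locally flatly in no integral homology 4-sphere. We give short proofs of both results. The identification follows from naturality of the cup product and holds for every exponent. The examples are surgeries on the Borromean rings with one component doubled, together with two split unknots. Their cup product form is a single determinant, so no classification of 3-forms is needed.

## 1. Results

Let $M$ be a closed oriented rational homology 3-sphere, let $H=H_1(M;\mathbb Z)$, and let $t$ be a positive integer with $tH=0$. The linking form is
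$$\lambda(x,y)=\tfrac1t\,(C\cdot y)\in\mathbb Q/\mathbb Z,\qquad\text{where }\partial C=tx .$$
It is symmetric and nonsingular. Multiplication by $t$ identifies $\frac1t\mathbb Z/\mathbb Z$ with $\mathbb Z/t$. Put
$$x^\lambda=t\lambda(x,\cdot)\in H^1(M;\mathbb Z/t),\qquad \tau(x,y,z)=\langle x^\lambda\cup y^\lambda\cup z^\lambda,[M]\rangle\in\mathbb Z/t .$$
The definition of $\lambda$ says exactly that
$$\text{if }\partial C=tx,\text{ then the mod }t\text{ cycle }C\text{ is Poincaré dual to }x^\lambda. \tag{1}$$

Write $\lambda_3$ for the Freedman–Krushkal form with parameter $t$. Its definition is recalled in §2.

**Theorem 1.** *If $\lambda(x,y)=\lambda(x,z)=0$, then $t\lambda_3(x,y,z)=\tau(x,y,z)$.*

**Theorem 2.** *Let $p$ be an odd prime and $d$ an integer that is not a square mod $p$. Let $L_1\cup L_2\cup L_3$ be the Borromean rings, let $L_4$ be a zero-framed parallel copy of $L_3$, and let $L_5,L_6$ be split unknots. Let $M_p$ be obtained by $p/q_i$ surgery on each $L_i$, where*
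$$(q_1,\dots,q_6)=(1,\,-d,\,1,\,-1,\,-1,\,d).$$
*Then $H_1(M_p;\mathbb Z)\cong(\mathbb Z/p)^6$, and the linking form is isomorphic to the hyperbolic form $\frac1p\langle1,1,1,-1,-1,-1\rangle$. The manifold $M_p$ has no locally flat embedding in $S^4$ or in any integral homology 4-sphere.*

### Previous results

Hantzsche [Ha] showed that an embedding of $M$ in $S^4$ splits $H$ into two subgroups on which $\lambda$ vanishes. Freedman and Krushkal [FK] introduced $\lambda_3$ and proved that it also vanishes on these subgroups, using gropes and Matsumoto's triple product. They found an obstructed example with $H=(\mathbb Z/3)^6$ by a computational analysis. Stees [St] extended the vanishing theorem to rational homology balls with $H_2=0$.

Niu proved Theorem 1 for $t$ an odd prime [N, Theorem A]. He also proved that manifolds with the properties in Theorem 2 exist for every odd prime [N, Corollary F]. His are the only earlier proofs of these statements that I know. The existence proof uses:

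1. the Freedman–Krushkal vanishing theorem, translated by his Theorem A;
2. Turaev's surgery formula for cup products;
3. the realization of arbitrary 3-forms by Borromean band sums;
4. a classification of the obstructing 3-forms, which needs the Klein correspondence, a decomposition of a 20-dimensional space of 3-forms, and a case analysis of quadrics.

### What is new

The main simplification is the example in Theorem 2, which removes steps 3 and 4 altogether. Steps 1 and 2 are replaced by the short direct proofs of Lemmas 4 and 5. The proof of Theorem 2 does not use $\lambda_3$.

The use of a nonsquare comes from [N]. My starting point was that Niu's four-term tensor factors: in his notation,
$$\omega_\delta=(u_2^*-u_5^*)\wedge(u_4^*-\delta u_3^*)\wedge u_6^* .$$

The proof of Theorem 1 shares observation (1) with Niu's proof. Working in the pair $(M,x)$ replaces his calculation with symplectic bases and second-stage surfaces by one use of naturality. The argument works for every $t$, including even $t$, and reproves that $\lambda_3$ is well defined.

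The principle behind Lemma 4, that classes extending over a bounding manifold have zero triple product, is standard; see [Hi] for cup products in embedding problems. Lemma 5 is a case of Turaev's formula [T]. Both lemmas are proved here.

The proofs of Theorems 1 and 2 occupy §§2–4. They use only standard algebraic topology, Brown's collaring theorem, and the basic properties of Milnor's triple linking number stated in §3. An appendix, which those proofs do not use, recovers the remaining Theorems B–E of [N].

## 2. Proof of Theorem 1

Let $x\subset M$ be an oriented embedded circle. Let $\Sigma$ be a compact oriented surface with one boundary circle, and let $f:\Sigma\to M$ wrap $\partial\Sigma$ around $x$ with degree $t$. We identify $H^1(\Sigma,\partial\Sigma)$ with $H^1(\Sigma)$ by the natural isomorphism.

**Lemma 3.** *If $u,v\in H^1(M;\mathbb Z/t)$ vanish on $x$, then*
$$\langle x^\lambda\cup u\cup v,[M]\rangle=\langle f^*u\cup f^*v,[\Sigma,\partial\Sigma]\rangle .$$

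*Proof.* Use coefficients $\mathbb Z/t$. The surface defines a class $\sigma\in H_2(M)$ whose image in $H_2(M,x)$ is $f_*[\Sigma,\partial\Sigma]$. By hypothesis, $u,v$ lift to classes $\bar u,\bar v\in H^1(M,x)$. By (1) and naturality,
$$\langle x^\lambda\cup u\cup v,[M]\rangle=\langle u\cup v,\sigma\rangle=\langle\bar u\cup\bar v,f_*[\Sigma,\partial\Sigma]\rangle=\langle f^*u\cup f^*v,[\Sigma,\partial\Sigma]\rangle.\qquad\square$$

Suppose $\lambda(x,y)=\lambda(x,z)=0$. Freedman and Krushkal [FK, Definition 3.1] take a surface as above that is disjoint from curves representing $y$ and $z$. They define $\Phi,\Psi\in H^1(\Sigma;\mathbb Z)$ by $\Phi(\gamma)=C\cdot y$ and $\Psi(\gamma)=C\cdot z$, where $\partial C=t f(\gamma)$. Then they set
$$\lambda_3(x,y,z)=\tfrac1t\langle\Phi\cup\Psi,[\Sigma,\partial\Sigma]\rangle\in\mathbb Q/\mathbb Z .$$

*Proof of Theorem 1.* By the definition and symmetry of $\lambda$, the classes $\Phi$ and $\Psi$ reduce mod $t$ to $f^*y^\lambda$ and $f^*z^\lambda$. The hypothesis says that $y^\lambda$ and $z^\lambda$ vanish on $x$. Apply Lemma 3. $\square$

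## 3. Embeddings and surgery

**Lemma 4.** *Suppose $M$ embeds locally flatly in an integral homology 4-sphere, with closed complementary regions $X,Y$. Let $A$ and $B$ be the kernels of $H\to H_1(X)$ and $H\to H_1(Y)$. Then $H=A\oplus B$ and $|A|=|B|$. Both $\lambda$ and $\tau$ vanish on $A$ and on $B$.*

*Proof.* By Alexander duality and the collaring theorem [B], there are two regions, each a compact oriented topological 4-manifold with boundary $M$. The integral Mayer–Vietoris sequence gives
$$H\cong H_1(X)\oplus H_1(Y),\qquad H_2(X)\oplus H_2(Y)\cong H_2(M)=0 .$$
In particular, $H=A\oplus B$.

Let $x\in A$. Write $x=\partial S$ in $X$ and $tx=\partial C$ in $M$. The integral cycle $C-tS$ bounds in $X$, so the mod $t$ cycle $C$ bounds in $X$. By (1) and Poincaré–Lefschetz duality, $x^\lambda$ extends to a class in $H^1(X;\mathbb Z/t)$.

Hence $x^\lambda$ vanishes on $A$, so $\lambda|_A=0$. For $x,y,z\in A$, the product $x^\lambda\cup y^\lambda\cup z^\lambda$ also extends over $X$, where $[M]$ bounds. So $\tau|_A=0$. The same argument applies to $B$.

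Finally, $\lambda$ is nonsingular, so $|A|,|B|\le|H|^{1/2}$. Equality holds because $|A||B|=|H|$. $\square$

We recall Milnor's triple linking number [M]. Let $L\subset S^3$ be an oriented link whose pairwise linking numbers vanish, with group $G$, meridians $m_i$ and preferred longitudes $\ell_i$. Modulo $[G,[G,G]]$, every element of $G$ is a word in the meridians. Write $\ell_k$ as such a word and substitute $m_r=1+X_r$, where the $X_r$ are noncommuting variables. For distinct $i,j,k$, the coefficient of $X_iX_j$ is $\bar\mu_{ijk}$. This integer depends only on the ordered oriented sublink $(L_i,L_j,L_k)$. It is $0$ for the unlink and $\pm1$ for the Borromean rings.

**Lemma 5.** *Let $M$ be obtained from such a link by surgery with coefficients $t/q_i$, where each $q_i$ is prime to $t$. Then $H$ is the free $\mathbb Z/t$-module on the $m_i$. The dual basis $\alpha_i\in H^1(M;\mathbb Z/t)$ satisfies*
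$$m_k^\lambda=-q_k\alpha_k,\qquad \langle\alpha_i\cup\alpha_j\cup\alpha_k,[M]\rangle=s\,\bar\mu_{ijk}\quad(i,j,k\text{ distinct}),$$
*where the sign $s=\pm1$ depends only on conventions.*

*Proof.* Since the linking numbers vanish, $\ell_k$ bounds a connected Seifert surface $F$ in the exterior of $L$. The surgery relation $tm_k+q_k\ell_k=0$ therefore reads $tm_k=0$. This gives the description of $H$.

Orient the core $c$ of the $k$th surgery solid torus so that $\ell_k=tc$ and $m_k=-q_kc$ in that solid torus. Extend $F$ by a homotopy from $\ell_k$ to $tc$ inside it. The resulting surface has boundary $tc$. Its intersection number is $1$ with $m_k$ and $0$ with the other meridians. Thus $c^\lambda=\alpha_k$, and so $m_k^\lambda=-q_k\alpha_k$.

The classes $\alpha_i,\alpha_j$ vanish on $m_k$, hence on $c$. Choose standard generators $\gamma_r,\delta_r$ of $\pi_1F$, with $\ell_k=\prod_r[\gamma_r,\delta_r]$. Lemma 3 and the usual formula for cup products on a surface give
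$$\langle\alpha_k\cup\alpha_i\cup\alpha_j,[M]\rangle=s\sum_r\bigl(\alpha_i(\gamma_r)\alpha_j(\delta_r)-\alpha_i(\delta_r)\alpha_j(\gamma_r)\bigr).$$
If $\gamma$ and $\delta$ expand as $1+g+\cdots$ and $1+h+\cdots$, with $g,h$ linear, then $[\gamma,\delta]$ expands as $1+(gh-hg)+\cdots$. The coefficient of $X_i$ in $g$ reduces mod $t$ to $\alpha_i(\gamma)$, and likewise for $h$. So the sum is $\bar\mu_{ijk}$ mod $t$. $\square$

## 4. Proof of Theorem 2

Take $t=p$ and orient $L_4$ parallel to $L_3$. By Lemma 5, $H=\mathbb F_p^6$, and for $x=\sum x_im_i$ we have
$$p\lambda(x,x)=(x_5^2-x_1^2)+d\,(x_2^2-x_6^2)+(x_4^2-x_3^2). \tag{2}$$
Since $p$ is odd, each of the three summands is a hyperbolic plane, and so is isomorphic to $\langle1,-1\rangle$. This proves the claims about $H$ and $\lambda$.

The sublinks $(L_1,L_2,L_3)$ and $(L_1,L_2,L_4)$ are identically oriented Borromean rings. Every other three-component sublink is an unlink. The form $\tau$ is alternating because $p$ is odd. As $q_1q_2=-d$ and $q_3=-q_4=1$, Lemma 5 gives
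$$\tau(x,y,z)=\pm d\,\det(\pi x,\pi y,\pi z),\qquad\text{where }\pi x=(x_1,\;x_2,\;x_3-x_4). \tag{3}$$

Let $A\subset H$ be any 3-dimensional subspace on which $\lambda$ and $\tau$ vanish. By (3), the map $\pi:A\to\mathbb F_p^3$ is not an isomorphism. So $A$ contains a nonzero vector
$$x=(0,0,a,a,b,c).$$
By (2), $0=p\lambda(x,x)=b^2-dc^2$. Since $d$ is a nonsquare, $b=c=0$. Therefore **every such subspace contains $m_3+m_4$.**

An embedding would give two such subspaces with zero intersection, by Lemma 4. Hence there is no embedding. $\square$

**Remark.** The same construction works with any odd $n>1$ in place of $p$. Choose a prime $p\mid n$ and an integer $d$ prime to $n$ that is a nonsquare mod $p$. Use the coefficients $n/q_i$. Then $H=(\mathbb Z/n)^6$, formulas (2) and (3) hold over $\mathbb Z/n$, and $\lambda$ is hyperbolic. An embedding would give complementary subspaces $A/pA$ and $B/pB$ of $\mathbb F_p^6$ on which the reductions of (2) and (3) vanish. Being isotropic and complementary, both have dimension 3, and we reach the same contradiction.

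## Appendix. Theorems B–E of [N]

Throughout, $t=p$ is an odd prime. Niu's Theorem D, the cup product obstruction, is contained in Lemma 4.

### The surgery formula (Theorem B)

Consider a link with zero linking numbers and framings $\varepsilon_ip$, where $\varepsilon_i=\pm1$. Suppose $\lambda(x,y)=\lambda(x,z)=0$. Theorem 1, Lemma 5 with $q_i=\varepsilon_i$, and trilinearity of $\tau$ give
$$p\lambda_3(x,y,z)=-s\sum_{i<j<k}\varepsilon_i\varepsilon_j\varepsilon_k\,\bar\mu_{ijk}\det\begin{pmatrix}x_i&x_j&x_k\\y_i&y_j&y_k\\z_i&z_j&z_k\end{pmatrix}.$$
This is Theorem B, with global sign $-s$.

### Realization (Theorem C)

Realization results of this kind go back to Sullivan [Su] and Turaev [T]. Given integers $b_{ijk}$ for $1\le i<j<k\le6$, build a link one component at a time. Take $L_k$ to be any knot in the complement of $L_1\cup\dots\cup L_{k-1}$ that represents
$$\prod_{i<j<k}[m_i,m_j]^{\,s\,b_{ijk}},$$
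where the product runs over $i$ and $j$. All linking numbers vanish, and $\bar\mu_{ijk}=s\,b_{ijk}$ by the commutator expansion in Lemma 5. Perform surgery with $q=(-1,-1,-1,1,1,1)$. By that lemma,
$$H=\mathbb F_p^6,\qquad\lambda=\tfrac1p\langle1,1,1,-1,-1,-1\rangle,\qquad\langle\alpha_i\cup\alpha_j\cup\alpha_k,[M]\rangle=b_{ijk}\bmod p .$$

### Classification (Theorem E)

This argument follows Niu's outline, without the coordinate tables or the case analysis by rank.

Let $W=\mathbb F_p^4$, with basis $w_1,\dots,w_4$, and give $V=\bigwedge^2W$ the wedge pairing. We use the classical Klein correspondence [Hir]. The isotropic points of $\mathbb P(V)$ are the lines of $\mathbb P(W)$. The Lagrangians of $V$ are the spaces $A_x=x\wedge W$ (the lines through a point) and $B_\varphi=\bigwedge^2\ker\varphi$ (the lines in a plane). Any two points lie on a line, and any two planes share a line. So the complementary pairs are exactly the pairs $A_x,B_\varphi$ with $\varphi(x)\ne0$.

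A 3-form $\omega$ on $V$ determines a quadratic form $Q$ on $W$ by
$$\omega(x\wedge a,x\wedge b,x\wedge c)=Q(x)\det(x,a,b,c). \tag{4}$$
To see this, treat the coordinates of $x$ as indeterminates. The cubic $\omega(x\wedge w_2,x\wedge w_3,x\wedge w_4)$ vanishes identically when $x_1=0$, since its arguments become dependent. Write it as $x_1Q(x)$. Over the field of rational functions, both sides of (4) are alternating 3-forms on $W/\langle x\rangle$, and they agree on the basis $w_2,w_3,w_4$. This proves (4).

The pairing identifies $V$ with $\bigwedge^2W^*$ and $B_\varphi$ with $\varphi\wedge W^*$. The same construction therefore gives a quadratic form $Q^\vee$ on $W^*$, and
$$\omega|_{A_x}=0\iff Q(x)=0,\qquad\omega|_{B_\varphi}=0\iff Q^\vee(\varphi)=0. \tag{5}$$

The linear map $\omega\mapsto(Q,Q^\vee)$ is an isomorphism $\bigwedge^3V^*\cong\operatorname{Sym}^2W^*\oplus\operatorname{Sym}^2W$. Both sides have dimension 20, so it suffices to show that a form vanishing on every Lagrangian is zero. Take a hyperbolic basis $e_i,f_i$, $1\le i\le3$. Such a form vanishes on any three basis vectors with distinct indices. For $\{i,j,k\}=\{1,2,3\}$ and $g\in\{e_k,f_k\}$, we also have
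$$0=\omega(e_i+e_j,\,f_i-f_j,\,g)=\omega(e_i,f_i,g)-\omega(e_j,f_j,g).$$
Interchanging $e_j$ and $f_j$ gives the same relation with a plus sign. Hence $\omega(e_i,f_i,g)=0$, and $\omega=0$.

**Proposition 6** ([N, Theorem E]). *There is no complementary pair of Lagrangians on both of which $\omega$ vanishes if and only if the zero sets of $Q$ and $Q^\vee$ are $R$ and $R^\perp$ for some 2-dimensional subspace $R\subset W$. Equivalently, their radicals are $R$ and $R^\perp$, and both induced binary forms are anisotropic.*

*Proof.* Let $q$ be a quadratic form on $\mathbb F_p^4$, with polar form $\beta$. Suppose $q$ has a zero $e$ outside its radical. Then $v-q(v)\beta(e,v)^{-1}e$ is a zero whenever $\beta(e,v)\ne0$. Such vectors $v$ span the whole space, so the zeros do too.

Otherwise the zero set is the radical, and the quotient form is anisotropic. The quotient then has dimension at most 2, because every ternary quadratic form over $\mathbb F_p$ has a nontrivial zero. Thus the zeros always span a space of dimension at least 2. Equality holds exactly when the radical has dimension 2 and is the whole zero set.

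By (5), there is no pair as in the statement exactly when the spans of the zeros of $Q$ and $Q^\vee$ annihilate each other. Both spans have dimension at least 2, so this happens exactly when they are $R$ and $R^\perp$ with $\dim R=2$. $\square$
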